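\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\U}{\mathsf{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{The Capacity of Two-Way Communication\\ with Energy Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a node can store the energy of the signals it receives and spend it on its own transmissions, the two directions of a link share one resource. Popovski, Fouladgar and Simeone modeled this by a noiseless binary two-way channel in which $\U$ energy units circulate, and gave inner and outer bounds on its capacity region.

This paper determines that region for every $\U$. It is the closure of their inner bound, no time sharing is needed, and an exponential strong converse holds. Their outer bound is loose for every $\U\ge2$. The zero-error capacity region is also determined. It is strictly smaller for $\U\ge2$, and its largest equal rate is $\log_2(2\cos\frac{\pi}{\U+3})$ bits per channel use. For the model with random losses and replenishments and globally known batteries, a single-letter capacity region is obtained when at least one link is noiseless. The same formula is shown to fail when both links are noisy.

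\textit{Index Terms---} Two-way channel, energy transfer, capacity region, zero-error capacity, strong converse.
\end{abstract}

\section{Introduction}

A transmitted signal carries energy as well as information, and in some systems the recipient can use both. Passive RFID is the familiar example. A transmitter in such a system decides, with each symbol, both what its counterpart learns and what its counterpart will be able to send next.

A basic model of this coupling was proposed in \cite{PS,PFS}. Two nodes exchange binary symbols over noiseless links, and every ``1'' moves one of $\U$ energy units from the sender to the recipient. We determine the capacity region of this model, and then study how far the solution extends to noisy links.

\subsection{State of the Art}

Reference \cite{PFS} gives an inner bound in which the two inputs are independent given the energy state, and an outer bound in which they may be correlated. The pair parallels Shannon's bounds for memoryless two-way channels \cite{Shannon61}. The sum-capacity is found there for $\U=1$, and the bounds are observed to be numerically close for large $\U$; see also the review \cite{Review}. We are not aware of later work that closes the gap.

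For memoryless two-way channels, Shannon's bounds meet under suitable symmetry conditions \cite{Weng}. In general the inner bound can be exceeded \cite{Dueck79,Schalkwijk}, and even the capacity of the binary multiplying channel remains unknown \cite{BMC}.

Several of our tools are classical. The message pairs consistent with the transcript of a noiseless protocol form a product set \cite{Yao}, and related conditional independence arguments underlie the two-way converses of \cite{ZBS,HW}. Dynamic programming was applied to point-to-point channels with a commonly known state in \cite{CB}. Its zero-error, max-min version is due to Zhao and Permuter \cite{ZP}, who extend \cite{Shannon56}. Our zero-error codes subdivide message intervals as in \cite{Schalkwijk}, and balance the two rates by Blackwell's approachability argument \cite{Blackwell}.

\subsection{Contributions}

The baseline model is recalled in Sec.~\ref{sec:model} and solved in Sec.~\ref{sec:cap}. We show that the inner bound of \cite{PFS} is tight as it stands, without a convex hull, and that its boundary is given by a convex program in $\U$ variables. A second program of the same form gives the zero-error capacity region. The sum-capacity approaches two bits with a gap of order $\U^{-2}$, whose constant we identify. Requiring zero error asymptotically multiplies this gap by four.

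Losses and replenishments are introduced in Sec.~\ref{sec:lossy}. In Sec.~\ref{sec:gen} we find the capacity region when one link is noiseless, and prove that the formula does not extend to two noisy links. The capacity region in that last case is left open. All proofs are in the appendices.

\emph{Notation}: $[m,n]=\{m,\dots,n\}$ for integer indices, and $X^i=(X_1,\dots,X_i)$. Logarithms are natural and rates are in nats per channel use, unless bits are specified. $H(p)$ is the binary entropy function.

\section{System Model}\label{sec:model}

There are $\U\ge1$ energy units. At time $k$, Node 1 holds $S_k\in[0,\U]$ of them and Node 2 holds the rest. Node $j$ sends $X_{j,k}\in\{0,1\}$, and must send 0 if it holds no energy. Each node observes the symbol of the other, and
\begin{equation}
S_{k+1}=S_k-X_{1,k}+X_{2,k}.
\end{equation}
The initial state is arbitrary and known to both nodes.

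The messages $M_1,M_2$ are independent and uniform on sets of sizes $N_j=\lceil e^{nR_j}\rceil$. In a code of length $n$, each input is a function of the sender's message and of the symbols it has received so far. After $n$ uses, each node estimates the other message. The capacity region $\cC(\U)$ is the closure of the set of rate pairs achievable with vanishing average error probability. The zero-error capacity region $\cC_0(\U)$ is defined likewise, with correct decoding required for every message pair.

A \emph{policy} gives, for each state $u\in[0,\U]$, the probabilities $p_u$ and $q_u$ with which Nodes 1 and 2 independently send a 1. We require $p_0=q_\U=0$, and all the other probabilities lie strictly between 0 and 1. The state is then an irreducible birth-death chain, with stationary law $\pi$. The inner bound of \cite[Prop.~1]{PFS}, denoted $\cR(\U)$, is the set of nonnegative pairs such that, for some policy,
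\begin{equation}\label{eq:inner}
R_1\le\sum_{u=0}^{\U}\pi_uH(p_u),\qquad R_2\le\sum_{u=0}^{\U}\pi_uH(q_u).
\end{equation}
The outer bound of \cite[Prop.~2]{PFS}, denoted $\cR_{\rm out}(\U)$, allows any joint input law in each state that respects the energy constraint. With $S$ stationary, it reads $R_1\le H(X_1|X_2,S)$, $R_2\le H(X_2|X_1,S)$ and $R_1+R_2\le H(X_1,X_2|S)$.

\section{Capacity Regions}\label{sec:cap}

Both capacity regions are described by one optimization problem. For weights $\alpha,\beta>0$, let
\[
\psi_\alpha(t)=\alpha\ln(1+e^{t/\alpha})=\max_{0\le p\le1}\{\alpha H(p)+pt\},
\]
and define
\begin{align}
\Phi(x,y)&=\max_{0\le p,q\le1}\{\alpha H(p)+\beta H(q)-p(1-q)x+(1-p)qy\},\label{eq:Phi}\\
\Psi(x,y)&=\max\{\psi_\alpha(-x)+\psi_\beta(y),\ \psi_\beta(-x)+\psi_\alpha(y)\}.\label{eq:Psi}
\end{align}
For $F\in\{\Phi,\Psi\}$ and $d\in\mathbb R^{\U}$, put
\[
F_0(d)=\psi_\beta(d_1),\qquad F_u(d)=F(d_u,d_{u+1})\ \ (0<u<\U),\qquad F_\U(d)=\psi_\alpha(-d_\U),
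\]
and
\begin{equation}\label{eq:prog}
g_F(\alpha,\beta)=\min_{d\in\mathbb R^{\U}}\ \max_{u\in[0,\U]}F_u(d).
\end{equation}
This is a convex program. The variable $d_u$ is the value, in weighted information, of having the $u$th energy unit at Node 1 rather than at Node 2.

\subsection{Vanishing Error}

\begin{prop}\label{prop:cap}
For every $\U\ge1$,
\begin{equation}\label{eq:cap}
\cC(\U)=\operatorname{cl}\cR(\U)=\{(R_1,R_2)\in\mathbb R_+^2:\ \alpha R_1+\beta R_2\le g_\Phi(\alpha,\beta)\ \text{for all }\alpha,\beta>0\}.
\end{equation}
Each inequality is met with equality by some policy. Moreover:
\begin{enumerate}
\item If $\alpha+\beta=1$ and $\alpha R_1+\beta R_2\ge g_\Phi(\alpha,\beta)+\delta$ with $0<\delta\le1$, then every code of length $n$ decodes both messages correctly with probability at most $4^{\U}e^{-n\delta^2/64}$.
\item If $\U\ge2$, then for all $\alpha,\beta>0$ some point of $\cR_{\rm out}(\U)$ has $\alpha R_1+\beta R_2>g_\Phi(\alpha,\beta)$.
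\end{enumerate}
\end{prop}

The converse rests on a simple fact. The inputs may be correlated given the state, but they are independent given the whole transcript, which both nodes know. This alone would give the convex hull of $\cR(\U)$. Removing the hull takes more work, since the objective in \eqref{eq:Phi} need not be concave. We show that it nevertheless has a single maximizer at the optimal $d$. The proof is in Appendix~\ref{app:cap}.

\subsection{Zero Error}

The achievability proof of \cite{PFS} concerns vanishing error, while its converse is written for zero error. The two criteria turn out to give different regions.

\begin{prop}\label{prop:zero}
For every $\U\ge1$,
\begin{equation}\label{eq:zero}
\cC_0(\U)=\{(R_1,R_2)\in\mathbb R_+^2:\ \alpha R_1+\beta R_2\le g_\Psi(\alpha,\beta)\ \text{for all }\alpha,\beta>0\}.
\end{equation}
The largest sum-rate in $\cC_0(\U)$ is attained at
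\begin{equation}\label{eq:equal}
R_1=R_2=\ln\Big(2\cos\frac{\pi}{\U+3}\Big).
\end{equation}
We have $\cC_0(1)=\cC(1)$, whereas $g_\Psi(\alpha,\beta)<g_\Phi(\alpha,\beta)$ for all $\alpha,\beta>0$ if $\U\ge2$.
\end{prop}

A zero-error code must also serve the message pairs that steer the energy in the least favorable way. The average over input pairs in \eqref{eq:Phi} is therefore replaced by a minimum, and the resulting game has value \eqref{eq:Psi}. The proof is in Appendix~\ref{app:zero}.

\begin{rem}
The codes and the channel are deterministic, so a maximal error probability below one is zero. Hence $\cC_0(\U)$ is also the maximal-error capacity region. That maximal and average error can give different regions in multiuser channels was shown in \cite{Dueck78}.
\end{rem}

\subsection{Sum-Capacity and Numerical Results}

Let $C_{\rm sum}(\U)=g_\Phi(1,1)$ be the sum-capacity.

\begin{prop}\label{prop:sum}
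With $\tau=\tan\frac{\pi}{2\U+2}$,
\begin{equation}\label{eq:sum}
2\ln2-\tau^2-(\U+1)\tau^4\ \le\ C_{\rm sum}(\U)\ \le\ 2\ln2-\ln(1+\tau^2).
\end{equation}
In particular, $C_{\rm sum}(\U)=2\ln2-\frac{\pi^2}{4\U^2}+O(\U^{-3})$. Also, $C_{\rm sum}(2)=\ln z$, where $z$ is the real root of $z^3-z^2=16$.
\end{prop}

The proof is in Appendix~\ref{app:sum}. By \eqref{eq:equal}, the zero-error sum-capacity is $2\ln2-\pi^2/\U^2+O(\U^{-3})$. Thus, for large $\U$, a zero-error code needs about twice as many energy units to reach the same sum-rate. The policy with equiprobable symbols has $\pi_0=\pi_\U=1/(2\U)$ and achieves $(2-1/\U)\ln2$, so its gap is of a larger order than either. Table~\ref{tab} lists the first values.

\begin{table}[h]
\caption{Sum-rates in bits per channel use}\label{tab}
\centering
\begin{tabular}{c|cccc}
$\U$ & Zero error & Equiprobable symbols & Sum-capacity & Upper bound in \eqref{eq:sum}\\\hline
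1 & 1 & 1 & 1 & 1\\
2 & 1.388 & 1.500 & 1.537 & 1.585\\
3 & 1.585 & 1.667 & 1.746 & 1.772
\end{tabular}
\end{table}

\section{System Model with Losses and Replenishments}\label{sec:lossy}

We turn to the model of \cite[Sec.~IV]{PFS} with global energy information. Node $j$ has a battery of size $B_j$ and level $U_j$, and must send $X_j=0$ if $U_j=0$. The outputs $Y_2$ and $Y_1$ are obtained from $X_1$ and $X_2$, respectively, through binary channels. The harvested energy $E_j\in\{0,1\}$ is obtained from $Y_j$ through a further binary channel. All four channels are memoryless, act independently, and are otherwise arbitrary. The next battery level is
\[
U_j'=\min\{B_j,\ U_j-X_j+E_j\}.
\]
We write $S=(U_1,U_2)$ and $S'=(U_1',U_2')$. After each use, Node $j$ observes $(Y_j,S')$. Its encoder and decoder may use its message and all its observations. Let $\cC_G$ be the capacity region for vanishing average error.

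Let $\cS$ be the set of states reachable from the initial state. We assume that \emph{the initial state can be reached again from every state of $\cS$}. Here ``reached'' means with positive probability under some inputs. The assumption holds for every initial state if both harvest values are possible at each node whatever the inputs. It also holds for initially full batteries if each node can harvest while the other is silent.

\section{Generalizing the Capacity Region}\label{sec:gen}

\subsection{One Noiseless Link}

Consider laws $P(s,q)P(x_1|s,q)P(x_2|s,q)$, with $s\in\cS$ and $Q$ taking at most $|\cS|+2$ values, that respect the energy constraints and give $S'$ the same distribution as $S$. Let $\cR_G$ be the set of nonnegative pairs such that, for some such law,
\begin{equation}\label{eq:RG}
R_1\le I(X_1;Y_2,S'|X_2,S,Q),\qquad R_2\le I(X_2;Y_1,S'|X_1,S,Q).
\end{equation}
Define $\cR_G^+$ in the same way, with $(Y_1,Y_2,S')$ as the output in both terms.

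\begin{prop}\label{prop:gei}
We have $\cR_G\subseteq\cC_G\subseteq\cR_G^+$. If $Y_1=X_2$ or $Y_2=X_1$, then $\cC_G=\cR_G$, whatever the other link, the battery sizes, and the losses and replenishments at the nodes.
\end{prop}

The proof is in Appendix~\ref{app:gei}. Unlike the rates in \cite[Sec.~V-B]{PFS}, those in \eqref{eq:RG} count the next state as a channel output. This is necessary, since a battery that is seen to discharge reveals that a 1 was sent.

\subsection{Two Noisy Links}

It is natural to expect that $\cC_G=\cR_G$ always. This is false.

\begin{prop}\label{prop:counter}
For $B_1=B_2=1$, there is a nonempty open set of transition probabilities for which the largest sum-rate in $\cC_G$ is strictly larger than that in $\cR_G$.
\end{prop}

When both links are noisy, the observed states can leave the past inputs of the two nodes correlated. As in \cite{Dueck79,Schalkwijk}, this residual correlation can be used to coordinate later inputs. Appendix~\ref{app:counter} shows that the gain from doing so can exceed the cost.

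\begin{rem}
The first example in Appendix~\ref{app:counter} also achieves a sum-rate larger than the maximum of $I(X_1,X_2;Y_1,Y_2)$ over all input laws. Hence the sum-rate bound sketched in \cite[Sec.~V-B]{PFS} does not hold for decoders that observe the states. The region $\cR_G^+$ is a valid replacement.
\end{rem}

\section{Conclusions}

For the noiseless energy exchange channel, the capacity region is now known for every number of energy units, under both vanishing and zero error. Under vanishing error, independent codebooks selected by the current energy state are optimal. With time sharing, and with decoders that exploit the battery levels, they remain optimal under losses and replenishments as long as one link is noiseless.

Two problems remain. The first is the capacity region with two noisy links, where Proposition~\ref{prop:counter} shows that correlated inputs must be considered. The second is the case in which each node sees only its own battery. It contains the binary energy harvesting channel, whose capacity was only recently computed \cite{SSP}.

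\appendices

\section{Proof of Proposition \ref{prop:cap}}\label{app:cap}

For $d\in\mathbb R^\U$, let $h(0)=0$ and $h(u)=d_1+\dots+d_u$. Call a pair $(p,q)$ of probabilities \emph{admissible} in state $u$ if $p=0$ when $u=0$ and $q=0$ when $u=\U$. For independent inputs with these probabilities and next state $S'$, the definitions give
\begin{equation}\label{eq:bell}
\alpha H(p)+\beta H(q)+\E[h(S')-h(u)]\le\Phi_u(d),
\end{equation}
with equality for the maximizing pair. Note that the increments of $h$ average to zero under any stationary law.

\subsubsection{The optimization problem}

\begin{lem}\label{lem:eq}
Let $F\in\{\Phi,\Psi\}$. The minimum in \eqref{eq:prog} is attained at a unique $d$, which is the only solution of $F_0(d)=\dots=F_\U(d)$. Moreover, $0<g_F<(\alpha+\beta)\ln2$ and
\begin{equation}\label{eq:box}
\alpha\ln4\ge d_1>d_2>\dots>d_\U\ge-\beta\ln4.
\end{equation}
\end{lem}

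\begin{proof}
Put $g^*=(\alpha+\beta)\ln2$. The function $F$ is continuous, strictly decreasing in $x$ and strictly increasing in $y$. For $\Phi$ this holds because $H$ has infinite slope at 0 and 1, so that all maximizers in \eqref{eq:Phi} are interior. Also $F(0,0)=g^*$ and $F(x,x)\ge g^*$. For the latter, take $p=q=1/2$ in \eqref{eq:Phi}, and use $\psi_\alpha(t)\ge\alpha\ln2+t/2$ in \eqref{eq:Psi}.

The set $\{d:\max_uF_u(d)\le g^*\}$ contains $0$, and on it $d_1\ge\dots\ge d_\U$. On this set, $\psi_\beta(d_1)\le g^*$ gives
\[
e^{d_1/\beta}\le2\cdot2^{\alpha/\beta}-1\le4^{\alpha/\beta},
\]
so $d_1\le\alpha\ln4$. Likewise $d_\U\ge-\beta\ln4$. The set is thus compact, and the minimum is attained.

Suppose that $F_v(d)<g_F$ for some $v$ at a minimizer. Lower $d_v,d_{v-1},\dots,d_1$ and then raise $d_{v+1},\dots,d_\U$, in this order, each by an amount small enough in terms of the previous ones. Each change makes one more of the $F_u$ strictly smaller than $g_F$, and preserves the strict inequalities already obtained. This contradicts minimality, so all $F_u(d)$ are equal. Since $F_0(0)<g^*$, it follows that $g_F<g^*$, and hence $d_u>d_{u+1}$. Clearly $g_F>0$.

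Finally, let $d$ and $d'$ equalize the $F_u$, with values $g\le g'$. Monotonicity gives $d_u\le d_u'$ for $u=1,\dots,\U$ in turn. Then $g'=F_\U(d')\le F_\U(d)=g$. So $g=g'$, and $d=d'$ by symmetry.
\end{proof}

\begin{lem}\label{lem:unique}
If $\alpha\ln4\ge x>y\ge-\beta\ln4$, the maximizer in \eqref{eq:Phi} is unique.
\end{lem}

\begin{proof}
With $c=x-y>0$, the objective is $\alpha H(p)+\beta H(q)-px+qy+cpq$. For fixed $q$, the best $p$ is unique and satisfies $\alpha\ln\frac p{1-p}=cq-x$. The resulting value is $V(q)=\psi_\alpha(cq-x)+\beta H(q)+qy$, and
\[
V'(q)=cp+y-\beta\ln\frac q{1-q},\qquad V''(q)=\frac{c^2p(1-p)}\alpha-\frac\beta{q(1-q)}.
\]
We use $\ln t+\ln4<t+1$ for $t>0$. At a critical point of $V$,
\[
cq=x+\alpha\ln\frac p{1-p}<\frac\alpha{1-p},\qquad cp=-y+\beta\ln\frac q{1-q}<\frac\beta{1-q}.
\]
Multiplying gives $c^2p(1-p)q(1-q)<\alpha\beta$, that is, $V''(q)<0$. Every critical point in $(0,1)$ is therefore a strict local maximum, so there is only one.
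\end{proof}

In the rest of this appendix, $\alpha+\beta=1$, which suffices by homogeneity. We let $d$ be the minimizer for $\Phi$ and write $g=g_\Phi(\alpha,\beta)$.

\subsubsection{Converse}

Fix a code and let $W^k=(X_1^k,X_2^k)$. Given the past transcript, each input is a function of the sender's message alone. By induction, the message pairs consistent with $W^k$ form a product set $A_k\times B_k$, on which $(M_1,M_2)$ is conditionally uniform. In particular, $X_{1,k}$ and $X_{2,k}$ are independent given $W^{k-1}$. Let $P_{1,k}$ and $P_{2,k}$ be their conditional laws, so that
\[
P_{1,k}(X_{1,k})=\frac{|A_k|}{|A_{k-1}|},\qquad P_{2,k}(X_{2,k})=\frac{|B_k|}{|B_{k-1}|}.
\]
Define
\begin{equation}\label{eq:xi}
\xi_k=-\alpha\ln P_{1,k}(X_{1,k})-\beta\ln P_{2,k}(X_{2,k})+h(S_{k+1})-h(S_k)-g.
\end{equation}
By \eqref{eq:bell}, $\E[\xi_k|W^{k-1}]\le0$. By Lemma~\ref{lem:eq}, $|d_u|\le\ln4$ and $0<g<\ln2$. Hence
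\[
\E[e^{|\xi_k|}|W^{k-1}]\le8\sum_xP_{1,k}(x)^{1-\alpha}\sum_xP_{2,k}(x)^{1-\beta}\le8\cdot2^\alpha2^\beta=16.
\]
For $0\le\theta\le1$ we have $e^{\theta\xi}\le1+\theta\xi+\theta^2e^{|\xi|}$, and so $\E[e^{\theta\xi_k}|W^{k-1}]\le e^{16\theta^2}$.

Given $W^n$, the message $M_1$ is uniform on $A_n$ and independent of $M_2$. Node 2 is therefore correct with conditional probability at most $1/|A_n|$, and similarly for Node 1. Both are correct with conditional probability at most $(|A_n|^{-\alpha}|B_n|^{-\beta})^\theta$. Summing \eqref{eq:xi} and using $\alpha R_1+\beta R_2\ge g+\delta$ gives
\[
|A_n|^{-\alpha}|B_n|^{-\beta}\le4^\U\exp\Big(\sum_{k=1}^n\xi_k-n\delta\Big).
\]
The probability of correct decoding is thus at most $4^\U e^{16n\theta^2-n\theta\delta}$. The choice $\theta=\delta/32$ proves claim 1, and shows that $\cC(\U)$ lies in the last set of \eqref{eq:cap}.

\subsubsection{Achievability}

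We have $\cR(\U)\subseteq\cC(\U)$ by \cite[Prop.~1]{PFS}, or by Lemma~\ref{lem:code} below. Take $(\alpha,\beta)=(t,1-t)$ with $0<t<1$. By Lemmas~\ref{lem:eq} and~\ref{lem:unique}, equality in \eqref{eq:bell} holds for exactly one pair in each state, and these pairs form a policy. Let $r_1(t),r_2(t)$ be the right-hand sides of \eqref{eq:inner} for this policy. Averaging \eqref{eq:bell} over $\pi$ gives
\[
tr_1(t)+(1-t)r_2(t)=g_\Phi(t,1-t).
\]
The functions $r_j$ are continuous. Indeed, as $t'\to t$, the minimizers stay bounded by \eqref{eq:box}. Any limit point equalizes the $\Phi_u$ at $t$, and any limit point of the policies maximizes there. Both are unique, so they converge, and so does $\pi$.

Let $(R_1,R_2)$ lie in the last set of \eqref{eq:cap}. The sets $\{t:r_j(t)\ge R_j\}$, $j=1,2$, are relatively closed and cover the interval $(0,1)$. If they meet, then $(R_1,R_2)\in\cR(\U)$. Otherwise one is empty by connectedness, say the second. Then $r_1(t)\ge R_1$ and $r_2(t)\ge R_2-\frac t{1-t}\ln2$ for all $t$. Letting $t\to0$ gives $(R_1,R_2)\in\operatorname{cl}\cR(\U)$. This proves \eqref{eq:cap}.

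\subsubsection{The outer bound is loose}

Let $\U\ge2$ and start from the optimal policy. In each state $0<u<\U$, add $\epsilon>0$ to the probabilities of the input pairs $00$ and $11$, and subtract it from those of $01$ and $10$. The marginals are unchanged and $I(X_1;X_2|S=u)=O(\epsilon^2)$, while $\E[h(S')-h(u)]$ grows by $\epsilon(d_u-d_{u+1})>0$. For small $\epsilon$, the quantity
\[
\alpha H(X_1|X_2,S=u)+\beta H(X_2|X_1,S=u)+\E[h(S')-h(u)]
\]
therefore exceeds $g$ in these states. It equals $g$ in states $0$ and $\U$. Averaging over the new stationary law, which is positive, gives $\alpha H(X_1|X_2,S)+\beta H(X_2|X_1,S)>g$. The sum of these two entropies is at most $H(X_1,X_2|S)$, so they form a point of $\cR_{\rm out}(\U)$. This proves claim 2.\hfill$\square$

\section{Proof of Proposition \ref{prop:zero}}\label{app:zero}

Let $d$ be the minimizer for $\Psi$, with $h$ as before. In state $u$, let an admissible pair $(p,q)$ give input laws $P_1,P_2$. To each outcome $(x_1,x_2)$ of positive probability assign the \emph{payoff}
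\[
-\alpha\ln P_1(x_1)-\beta\ln P_2(x_2)+h(u-x_1+x_2)-h(u).
\]

\begin{lem}\label{lem:game}
In every state, the maximum over admissible pairs of the smallest payoff is $g_\Psi(\alpha,\beta)$. It is attained by a pair for which the log-odds of each unforced input are at most $\max_v|d_v|/\min\{\alpha,\beta\}$ in absolute value.
\end{lem}

\begin{proof}
Let $0<u<\U$, and write $x=d_u>y=d_{u+1}$. For $0<p,q<1$, put $a=\alpha\ln\frac p{1-p}$, $b=\beta\ln\frac q{1-q}$ and $K=\psi_\alpha(a)+\psi_\beta(b)$. The outcomes $00,11,10,01$ have payoffs
\[
K,\qquad K-a-b,\qquad K-a-x,\qquad K-b+y.
\]
We divide the $(a,b)$ plane according to which is smallest, and use $\psi_\alpha(a)-a=\psi_\alpha(-a)$.
\begin{itemize}
\item The first is smallest on $\{a\le-x,\ b\le y\}$. It increases in both variables, so its maximum there is $\psi_\alpha(-x)+\psi_\beta(y)$, at $v=(-x,y)$.
\item The second is smallest on $\{a\ge-y,\ b\ge x\}$. It decreases in both variables, so its maximum there is $\psi_\alpha(y)+\psi_\beta(-x)$, at $v'=(-y,x)$.
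\item The third is smallest on $\{a\ge-x,\ b\le x,\ b-a\le x+y\}$. Moving toward $(-x,x)$ increases it until the segment $vv'$ is reached. It is convex on that segment, so its maximum is at $v$ or $v'$.
\item The fourth is smallest on $\{a\le-y,\ b\ge y,\ b-a\ge x+y\}$. The same argument applies, moving toward $(-y,y)$.
\end{itemize}
The maximum of the smallest payoff is thus $\Psi(x,y)=g_\Psi$, attained at $v$ or $v'$.

A pair with $p$ or $q$ in $\{0,1\}$ is a limit of interior pairs. Along a subsequence, one fixed outcome has payoff at most $g_\Psi$. Its probability is then bounded away from zero, so the bound passes to the limit.

In state 0 the payoffs are $\psi_\beta(b)$ and $\psi_\beta(-b)+d_1$. The smaller one is maximized at $b=d_1$, with value $\psi_\beta(d_1)=g_\Psi$. In state $\U$, take $a=-d_\U$ in the same way.
\end{proof}

\subsubsection{Converse}

Fix a zero-error code, and define $A_k,B_k,P_{j,k}$ as in Appendix~\ref{app:cap}. By Lemma~\ref{lem:game}, we can build a transcript step by step, always choosing an outcome that has positive probability and payoff at most $g_\Psi$. Zero error forces $|A_n|=|B_n|=1$. Summing the payoffs gives
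\[
\alpha\ln N_1+\beta\ln N_2\le ng_\Psi(\alpha,\beta)+h(S_1)-h(S_{n+1}),
\]
which proves one inclusion in \eqref{eq:zero}.

\subsubsection{Code construction}

Represent message $m$ of Node $j$ by the point $(m-1)/N_j$. Both nodes keep two half-open intervals $I_1,I_2$, initially $[0,1)$. At each time they choose an admissible pair $(p,q)$ as a function of the transcript. They split $I_1$ in proportions $1-p$ and $p$, and $I_2$ in proportions $1-q$ and $q$. Each node sends the label of the part containing its point, and that part becomes the new interval. Let $G_j=-\ln|I_j|$. Once $G_j\ge\ln N_j$, the interval $I_j$ contains only one message point. It remains to make $G_1$ and $G_2$ grow fast enough along \emph{every} transcript.

We work in blocks of $L$ uses, and write $\Gamma_j\ge0$ for the increase of $G_j$ in a block. Let $\varphi=(1+\sqrt5)/2$. Put $c=\ln2$ if $\U\ge2$, and $c=\ln\varphi$ if $\U=1$. A block is operated in one of the following modes.
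\begin{itemize}
\item \emph{Weighted mode} $(\alpha,\beta)$, with $\alpha+\beta=1$. Use the pairs of Lemma~\ref{lem:game}. Summing the payoffs gives $\alpha\Gamma_1+\beta\Gamma_2\ge Lg_\Psi(\alpha,\beta)-\U\ln4$.
\item \emph{Mode 1}. Node 2 sends 1 whenever it has energy. If $\U\ge2$, Node 1 has energy at every use after the first, and takes $p=1/2$. If $\U=1$, it takes $p=\varphi^{-2}$ when it has energy. Then a 0 gains $c$, and a 1 gains $2c$ and is followed by one idle use. In both cases $\Gamma_1\ge(L-1)c$ and $\Gamma_2=0$.
\item \emph{Mode 2}. Exchange the roles of the nodes.
\end{itemize}

\subsubsection{Analysis}

Let $(R_1,R_2)$ lie in the right-hand side of \eqref{eq:zero}. Then $R_1\le c$, as follows by letting $\beta\to0$ with $\alpha=1$. For $\U\ge2$ use $g_\Psi\le(1+\beta)\ln2$, and for $\U=1$ evaluate \eqref{eq:prog} at $d_1=c$. Replacing $d_u$ by $-d_{\U+1-u}$ shows that $g_\Psi(\alpha,\beta)=g_\Psi(\beta,\alpha)$, so also $R_2\le c$.

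Fix $0<\epsilon<1$ and $L\ge2\U\ln4/\epsilon$, and let $r=(R_1-\epsilon,R_2-\epsilon)$. After $m$ blocks, define the deficits $D_j=\max\{0,mLr_j-G_j\}$. In the next block, use Mode 1 if $D_2\le\epsilon D_1/2$. Otherwise use Mode 2 if $D_1\le\epsilon D_2/2$. In the remaining case use the weighted mode $D/(D_1+D_2)$. We claim that always
\begin{equation}\label{eq:black}
\langle D,Lr-\Gamma\rangle\le0.
\end{equation}
In the weighted mode, the left side is at most $(D_1+D_2)(\U\ln4-L\epsilon)\le0$. In Mode 1 it is at most
\[
D_1(c-L\epsilon)+D_2Lc\le D_1(c-L\epsilon/2)\le0,
\]
and Mode 2 is symmetric.

The weights that are used are bounded away from zero. By Lemma~\ref{lem:game}, $\Gamma$ is therefore bounded by a constant depending only on $\U,L,\epsilon$. The new deficit vector $D'$ satisfies, by \eqref{eq:black},
\[
\|D'\|^2\le\|D+Lr-\Gamma\|^2\le\|D\|^2+O(1).
\]
After $n$ uses, $G_j\ge nr_j-O(\sqrt n)$ on every transcript. Letting $\epsilon\to0$ proves \eqref{eq:zero}.

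\subsubsection{The equal-rate point}

Let $\alpha=\beta=1$, so that $e^{\Psi(x,y)}=(1+e^{-x})(1+e^y)$. Put $\theta=\pi/(\U+3)$, $\mu=2\cos\theta$, $s_u=\sin u\theta$ and $d_u=\ln(s_{u+2}/s_u)$. From $s_u+s_{u+2}=\mu s_{u+1}$ we get
\[
1+e^{d_u}=\mu s_{u+1}/s_u,\qquad1+e^{-d_u}=\mu s_{u+1}/s_{u+2}.
\]
Together with $s_2/s_1=s_{\U+1}/s_{\U+2}=\mu$, this gives $\Psi_u(d)=2\ln\mu$ for all $u$. By Lemma~\ref{lem:eq}, $g_\Psi(1,1)=2\ln\mu$.

The function $\psi_\alpha(t)$ is jointly convex and homogeneous in $(\alpha,t)$. Hence $g_\Psi$ is convex and homogeneous. Being symmetric, it satisfies $g_\Psi(\alpha,\beta)\ge\frac{\alpha+\beta}2g_\Psi(1,1)$. Thus $(\ln\mu,\ln\mu)\in\cC_0(\U)$, and this point maximizes the sum-rate.

\subsubsection{Comparison with vanishing error}

For $\U=1$ the two programs \eqref{eq:prog} are identical. Let $\U\ge2$ and $x>y$. At the better of the points $v,v'$ in Lemma~\ref{lem:game}, three payoffs equal $\Psi(x,y)$ and the fourth equals $\Psi(x,y)+x-y$. Their mean is the objective in \eqref{eq:Phi}, so $\Phi(x,y)>\Psi(x,y)$.

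At the minimizer $d$ for $\Phi$, we thus have $\Psi_u(d)<g_\Phi$ for $0<u<\U$, and $\Psi_0(d)=\Psi_\U(d)=g_\Phi$. These values are not all equal, so $d$ is not the minimizer for $\Psi$. Therefore $g_\Psi<g_\Phi$.\hfill$\square$

\section{Proof of Proposition \ref{prop:sum}}\label{app:sum}

Let $\alpha=\beta=1$, $N=\U+1$, $\theta=\pi/N$ and $v_u=\sin((u+\frac12)\theta)$.

For the upper bound, maximize over all joint input laws in \eqref{eq:Phi}. This gives $\Phi(x,y)\le\ln(2+e^{-x}+e^y)$. Take $d_u=\ln(v_u/v_{u-1})$. We have $v_{u-1}+v_{u+1}=2v_u\cos\theta$, $v_{-1}=-v_0$ and $v_{\U+1}=-v_\U$. Hence $\Phi_u(d)\le\ln(2+2\cos\theta)=2\ln2-\ln(1+\tau^2)$ for all $u$.

For the lower bound, let $s_u=\sin u\theta$ and use the admissible pairs
\[
q_u=1-p_u=\frac{s_{u+1}}{s_u+s_{u+1}},\qquad u\in[0,\U].
\]
The state moves up with probability $q_u^2$ and down with probability $p_u^2$. By detailed balance, $\pi_u\propto(s_u+s_{u+1})^2$ is stationary, that is, $\pi_u=2v_u^2/N$. The bias $z_u=2q_u-1$ equals $\tau\cot((u+\frac12)\theta)$. The identities $\sum_uv_u^2=N/2$ and $\sum_uv_u^{-2}=N^2$ give
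\[
\sum_u\pi_uz_u^2=\tau^2,\qquad\sum_u\pi_uz_u^4\le2N\tau^4.
\]
For $|z|\le1$,
\[
2H\Big(\frac{1+z}2\Big)=2\ln2-\sum_{k\ge1}\frac{z^{2k}}{k(2k-1)}\ge2\ln2-z^2-\frac{z^4}2,
\]
because the coefficients with $k\ge2$ sum to $2\ln2-1<1/2$. Averaging \eqref{eq:bell} over $\pi$ yields $g_\Phi(1,1)\ge\sum_u2\pi_uH(q_u)$, and the lower bound follows.

For $\U=2$, symmetry and Lemma~\ref{lem:eq} give $d_2=-d_1$. The objective of $\Phi(d_1,-d_1)$ is invariant under $(p,q)\mapsto(1-p,1-q)$, so its unique maximizer is $p=q=1/2$. Thus $g_\Phi=2\ln2-d_1/2=\ln(1+e^{d_1})$. For $z=e^{g_\Phi}$ this reads $16/z^2=z-1$.\hfill$\square$

\section{Proof of Proposition \ref{prop:gei}}\label{app:gei}

We use the following form of the multiplexing argument of \cite{PFS}.

\begin{lem}\label{lem:code}
Consider a two-way channel with finite alphabets and law $P(z_1,z_2,s'|t_1,t_2,s)$, in which Node $j$ knows the state $s$, sends $t_j$ and observes $(z_j,s')$. Suppose that under $P(q|s)P(t_1|s,q)P(t_2|s,q)$ the state chain has a unique stationary law. Then all rates $R_1<I(T_1;Z_2,S'|T_2,S,Q)$ and $R_2<I(T_2;Z_1,S'|T_1,S,Q)$, evaluated under that law, are achievable.
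\end{lem}

\begin{proof}
For each time $k$ and state $s$, draw $Q(k,s)\sim P(q|s)$. For each message $m$, draw $T_j(k,s,m)\sim P(t_j|s,Q(k,s))$, all draws being conditionally independent. Node $j$ sends $T_{j,k}=T_j(k,S_k,M_j)$. Node 2 looks for a unique $m$ with
\[
\sum_{k=1}^n\ln\frac{P(Z_{2,k},S_{k+1}|T_1(k,S_k,m),T_{2,k},S_k)}{P(Z_{2,k},S_{k+1}|T_{2,k},S_k,Q(k,S_k))}\ge n(R_1+\epsilon).
\]
For small $\epsilon$, the true message passes with probability tending to one, by the ergodic theorem for finite Markov chains. For a wrong $m$, condition on the realized trajectory. The symbols $T_1(k,S_k,m)$ are then independent with laws $P(t_1|S_k,Q(k,S_k))$, so the exponential of the sum has mean one. By Markov's inequality, $m$ passes with probability at most $e^{-n(R_1+\epsilon)}$. A union bound, and the same argument for Node 1, show that the error probability averaged over codes vanishes.
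\end{proof}

\subsubsection{Cardinality}

To each state $s$ and admissible pair of input probabilities, associate a vector consisting of the two mutual informations and of the law of $S'$ minus the point mass at $s$. These vectors form a compact set in a space of dimension $|\cS|+1$. Its convex hull is compact, and by Carath\'eodory's theorem each point of the hull is a mixture of at most $|\cS|+2$ of them. Larger alphabets for $Q$ thus change neither $\cR_G$ nor $\cR_G^+$.

\subsubsection{Achievability}

By the assumption of Sec.~\ref{sec:lossy}, uniform admissible inputs make the state chain irreducible on $\cS$. Mix the corresponding stationary law, with weight $\epsilon$, into any law allowed in \eqref{eq:RG}, and let $Q$ record the component. The mixture is stationary and its chain is irreducible. Apply Lemma~\ref{lem:code} and let $\epsilon\to0$.

\subsubsection{Converse}

Let $W_k=(Y_{1,k},Y_{2,k},S_{k+1})$. The law of one channel use factors as
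\[
\big[P(y_2|x_1)P(u_1'|u_1,x_1,y_1)\big]\,\big[P(y_1|x_2)P(u_2'|u_2,x_2,y_2)\big].
\]
Since $X_{j,k}$ is a function of $(M_j,W^{k-1})$, the probability of $W^{k-1}$ given $(m_1,m_2)$ is a function of $(m_1,W^{k-1})$ times a function of $(m_2,W^{k-1})$. So $M_1$ and $M_2$ are independent given $W^{k-1}$, and so are $X_{1,k}$ and $X_{2,k}$. By Fano's inequality and this independence,
\[
nR_1-o(n)\le I(M_1;W^n|M_2)=\sum_{k=1}^nI(X_{1,k};W_k|X_{2,k},W^{k-1}),
\]
and similarly for $R_2$. Let $K$ be uniform on $[1,n]$, and set $Q=(K,W^{K-1})$ and $S=S_K$. The laws of $S_K$ and $S_{K+1}$ differ by at most $1/n$ in total variation. Letting $n\to\infty$ and using the compactness above gives $\cC_G\subseteq\cR_G^+$.

If $Y_1=X_2$, adding $Y_1$ to the output does not change the first term in \eqref{eq:RG}. The second term is $H(X_2|S,Q)$ with or without $Y_2$. Hence $\cR_G^+=\cR_G$. The case $Y_2=X_1$ is symmetric.\hfill$\square$

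\section{Proof of Proposition \ref{prop:counter}}\label{app:counter}

We first treat one example. Let $Y_2=0$ and $E_2=1$ always, and let $E_1=Y_1$. Let $Y_1=0$ if $X_2=0$, and let $Y_1$ be uniform if $X_2=1$. Both batteries start full. Node 2 always has energy, so we identify the state with $U_1\in\{0,1\}$.

\subsubsection{The single-letter region}

Let $J(q)=H(q/2)-q\ln2$, which is $I(X_2;Y_1)$ when $\Pr[X_2=1]=q$. It satisfies $J''<0$ and $J(0)=J(1)=0$. In state 1, we have $S'=0$ exactly when $X_1=1$ and $Y_1=0$. For independent inputs with probabilities $p,q$ in that state,
\[
f(p,q):=I(X_1;S'|X_2)+\Delta\,\E[S'-S]=(1-q)H(p)+qJ(p)-\Delta p(1-q/2).
\]
Choose $\Delta>0$ and $g$ such that
\begin{equation}\label{eq:ex}
g=\max_q\{J(q)+\Delta q/2\}=\max_{p,q}\{f(p,q)+J(q)\}.
\end{equation}
This is possible because both maxima are continuous in $\Delta$, the first is increasing and unbounded, the second is nonincreasing, and the second is larger at $\Delta=0$. Note that $g>\max J$. The two expressions in braces are the sum of the rates in \eqref{eq:RG} plus $\Delta\,\E[S'-S]$, in states 0 and 1 respectively. Averaging over a stationary law shows that the largest sum-rate in $\cR_G$ is $g$. It is attained by the maximizers in \eqref{eq:ex}, which we call the \emph{baseline}.

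Let $(p,q)$ be the baseline pair in state 1. Infinite slopes exclude $p=0$ and $q=0$. The inequality $f(1,q)<f(0,q)$ excludes $p=1$, and $q=1$ would give $g\le\max J$. So the pair is interior, and the partial derivatives of $f$ there satisfy
\begin{align*}
0=f_p&=(1-q)\big(H'(p)-\Delta\big)+q\big(J'(p)-\Delta/2\big),\\
f_{pq}&=\big(J'(p)-\Delta/2\big)-\big(H'(p)-\Delta\big).
\end{align*}
If $f_{pq}=0$, both brackets vanish. Then $(1-p)/p=e^\Delta$ and $(2-p)/p=4e^\Delta$, which gives $e^\Delta=1/2$, a contradiction. Hence $f_{pq}\ne0$. Also $f_{pp}<0$ and $f_{qq}=0$.

\subsubsection{Transmission strategy}

Consider blocks of $\ell=k+1$ uses, and let $\mathcal A$ be the event $S_1=\dots=S_\ell=1$. The nodes follow the baseline, except in the last use when $\mathcal A$ occurs.

Given $\mathcal A$, the triples $(X_{1,i},X_{2,i},Y_{1,i})$, $i\le k$, are i.i.d. Their possible values are $000$, $010$, $011$ and $111$. Under this conditional law, let $a_i$ and $b_i$ be $X_{1,i}$ and $X_{2,i}$ normalized to mean zero and variance one. The input pair $10$ is impossible, so $\rho=\E[a_ib_i]\ne0$. The values $X_{1,i}=Y_{1,i}=0$ do not determine $X_{2,i}$, so
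\[
\eta=\E\big[(\E[b_i|X_{1,i},Y_{1,i}])^2\big]<1.
\]
Node 1 knows $a=\prod_ia_i$, and Node 2 knows $b=\prod_ib_i$. Since $X_{2,i}$ is binary, $\E[a|X_2^k]=\rho^kb$. The variable $\hat b=\E[b|X_1^k,Y_1^k]$ has mean zero and variance $\eta^k$.

In the last use on $\mathcal A$, Node 1 sends a 1 with probability $p+\epsilon\lambda\rho^{-k}a$, and Node 2 does so with probability $q+\epsilon b$. Here $\lambda=-f_{pq}/f_{pp}$, and $\epsilon$ is small.

\subsubsection{Analysis}

Regard a block as one use of a channel as in Lemma~\ref{lem:code}. Its input $T_j$ is a table that lists the symbol of Node $j$ for every state history within the block. The two tables are drawn independently according to the rule above, and the state chain of the blocks is irreducible. Given the state history, the tables affect the observations only through the symbols actually sent. The chain rule then shows that the two rates per block are
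\[
\sum_{i=1}^\ell I(X_{1,i};S_{i+1}|X_2^i,S^i)\qquad\text{and}\qquad\sum_{i=1}^\ell I(X_{2,i};Y_{1,i}|X_1^i,Y_1^{i-1},S^i).
\]
Add them, and add $\Delta\sum_i\E[S_{i+1}-S_i]$, which is zero in stationarity. By \eqref{eq:ex}, every baseline use contributes $g$.

Consider the last use on $\mathcal A$. Given $X_2^\ell$, the probability that $X_{1,\ell}=1$ is $p+\epsilon\lambda b$. Given $(X_1^\ell,Y_1^k)$, the probability that $X_{2,\ell}=1$ is $q+\epsilon\hat b$. Conditionally on $\mathcal A$, this use therefore contributes
\[
\E f(p+\epsilon\lambda b,\,q+\epsilon b)+\E J(q+\epsilon\hat b)=g+\frac{\epsilon^2}2\Big(\frac{f_{pq}^2}{|f_{pp}|}-\eta^k|J''(q)|\Big)+O(\epsilon^3).
\]
Choose $k$ so that the bracket is positive, and then choose $\epsilon$ small. Since $\Pr[\mathcal A]>0$, the sum-rate per channel use exceeds $g$.

\subsubsection{Nearby channels}

Now perturb the transition probabilities of the four binary channels, keeping all of them strictly between 0 and 1. The assumption of Sec.~\ref{sec:lossy} then holds, with $\cS=\{0,1\}^2$. Use the same block strategy, except that Node 2 sends 0 when its battery is empty and $\mathcal A$ requires both batteries to be full throughout. In the example, the four-state block chain has a unique stationary law. This remains true nearby, and the rates of the strategy vary continuously.

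On the other hand, let perturbed channels converge to the example. Any limit point of laws allowed in \eqref{eq:RG} is stationary for the example, and is thus supported on $U_2=1$. The largest sum-rate in $\cR_G$ therefore has limit superior at most $g$. The strict gap persists for all sufficiently small perturbations.\hfill$\square$

\end{document}
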